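# Likelihood ideals of hierarchical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood correspondence of a discrete statistical model pairs each table of counts with the critical points of its likelihood function. For independence models, its prime ideal is known to be generated by $2\times2$ minors. We determine all hierarchical log-linear models for which quadrics suffice. They are exactly the models whose interactions are the chains of a rooted forest, and we read their generators from that forest. Every other hierarchical model needs a generator whose degree exceeds the smallest number of states of a variable. A closed-form maximum likelihood estimator does not keep these degrees small. For decomposable graphical models they can grow exponentially in the number of states of six variables, and doubly exponentially in the number of binary variables.

**Keywords:** Algebraic Statistics; Graphical Models; Likelihood Geometry; Toric Ideals

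## 1. Introduction

Maximum likelihood estimation in a discrete model amounts to solving polynomial equations whose coefficients depend on the data. Letting the data vary produces a single irreducible variety, the *likelihood correspondence* (Huh and Sturmfels, 2014). Its prime ideal, the *likelihood ideal*, contains every polynomial relation between the data and the fitted probabilities. This ideal can be computed by saturation (Hoşten et al., 2005), but the computation quickly becomes infeasible, and explicit generators are known for few models.

Kahle et al. (2025) give determinantal generators for models parametrised by generic polynomials. The models commonly fitted to contingency tables are far from generic, and for these the closest earlier work is that of Barnhill et al. (2023). They express the likelihood ideal of a toric model as a saturation. For complete and joint independence models they remove the saturation and obtain a Gröbner basis of $2\times2$ minors. They leave open how far such a description extends. Decomposable graphical models are the natural candidates, since their own ideals are generated by quadrics and their estimators are rational (Dobra, 2003; Geiger et al., 2006). We show that the description by minors extends to a proper subclass of the decomposable models, and that no description by quadrics exists for any other hierarchical model.

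Section 2 introduces the models and their likelihood ideals. In Section 3 we treat models defined by rooted forests, and Theorem 4 lists quadrics which generate their likelihood ideals. In Section 4 we obtain lower bounds on the degrees of generators from linear sections of the likelihood correspondence. Section 5 combines the two. Theorem 9 characterises the hierarchical models with a quadratic likelihood ideal, and Theorem 10 shows how large the degrees can become for decomposable models. Section 6 compares three small models, and Section 7 discusses what remains open.

For background we refer to Lauritzen (1996) on graphical models, Sturmfels (1996) on toric ideals and Sullivant (2018) on algebraic statistics.

## 2. Hierarchical models and their likelihood ideals

Let $V$ be a finite set of random variables, where $v\in V$ has state space $X_v=\{0,\dots,d_v-1\}$ with $d_v\ge2$. We write $d=\min_v d_v$, $X_F=\prod_{v\in F}X_v$ and $X=X_V$. The restriction of $x\in X$ to $F$ is $x_F$. A *table* is a vector $p\in\mathbb C^X$, and its *margin* on $F$ has the entries
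$$p_{[z]}=\sum_{x:\,x_F=z}p_x,\qquad z\in X_F.$$
The sum of all entries is $p_+$. Several assignments inside one bracket are imposed simultaneously.

Let $\Delta$ be a simplicial complex on $V$ which contains every vertex. The *hierarchical model* $\mathcal M\subseteq\mathbb C^X$ is the Zariski closure of the set of tables
$$p_x=\prod_{F\in\Delta}\psi_F(x_F),\qquad \psi_F:X_F\to\mathbb C. \tag{1}$$
It is *graphical* if $\Delta$ consists of the cliques of a graph, and *decomposable* if this graph is moreover chordal.

The log-likelihood function of a data table $u$ is $\sum_x u_x\log p_x-u_+\log p_+$. Consider the pairs $(p,u)$ such that $p\in\mathcal M$ has non-zero entries, $p_+\ne0$, and $p$ is a critical point of this function on $\mathcal M$. Their closure $\mathcal L\subseteq\mathbb C^X\times\mathbb C^X$ is the *likelihood correspondence*, and its ideal $I_{\mathcal L}\subset\mathbb C[p,u]$ is the *likelihood ideal*. We let $\mu$ be the least integer such that $I_{\mathcal L}$ is generated by polynomials of degree at most $\mu$.

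Let $N$ be the space of tables whose margins vanish on all faces of $\Delta$. The following is a well-known form of Birch's theorem.

**Lemma 1.** *The variety $\mathcal L$ is the closure of $\{(p,\,tp+k)\mid p\in\mathcal M,\ t\in\mathbb C,\ k\in N\}$.*

*Proof.* At a point $p$ with non-zero entries, the tangent space of $\mathcal M$ is spanned by the tables $p_x\mathbf 1(x_F=z)$ with $F\in\Delta$ and $z\in X_F$. The corresponding derivatives of the log-likelihood are $u_{[z]}-u_+p_{[z]}/p_+$. They all vanish if and only if $u\in\mathbb Cp+N$. The points with non-zero entries and $p_+\neq0$ are dense in $\mathcal M$. ∎

In particular, $\mathcal L$ is stable under scaling $p$ and $u$ separately, so $I_{\mathcal L}$ is bihomogeneous. It is also stable under adding an element of $N$ to $u$. Finally, $(p,0)\in\mathcal L$ if and only if $p\in\mathcal M$.

## 3. Quadratic equations for forest models

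Let $V$ be the vertex set of a rooted forest, and write $w\le v$ if $w$ lies on the path from a root to $v$. The *forest model* is the hierarchical model whose faces are the chains of this partial order. It is the graphical model of the *forest graph*, which joins any two comparable vertices. Forest graphs are also called trivially perfect. They are exactly the graphs with no induced path or cycle on four vertices (Wolk, 1965; Golumbic, 1978).

### 3.1. Conditional probabilities and minors

Each vertex $v$ splits $V$ into three sets,
$$\mathrm{an}(v)=\{w\mid w<v\},\qquad \mathrm{de}(v)=\{w\mid w\ge v\},\qquad \mathrm{ou}(v)=V\setminus(\mathrm{an}(v)\cup\mathrm{de}(v)).$$
For every $c\in X_{\mathrm{an}(v)}$ we define two matrices.

- The matrix $A_{v,c}$ has rows $\alpha\in X_{\mathrm{de}(v)}$, columns $o\in X_{\mathrm{ou}(v)}$ and entries $p_{(c,\alpha,o)}$.
- The matrix $B_{v,c}$ has one row for each assignment $z$ of states to a path from $v$ to a vertex $w\ge v$. This row has the entries $p_{[c,z,o]}$ for $o\in X_{\mathrm{ou}(v)}$, followed by one further entry $u_{[c,z]}$.

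Duarte and Görgen (2020, Lemmata 1 and 2) obtain quadrics for probability trees by writing one conditional probability as a ratio of sums of probabilities in two ways. The minors of $B_{v,c}$ arise by the same technique, with one of the ratios formed from the data.

**Lemma 2.** *The $2\times2$ minors of $A_{v,c}$ and $B_{v,c}$ lie in $I_{\mathcal L}$.*

*Proof.* A chain which meets $\mathrm{de}(v)$ is contained in $\mathrm{an}(v)\cup\mathrm{de}(v)$. For fixed $c$, a table of the form (1) therefore factorises as $p_{(c,\alpha,o)}=\lambda(\alpha)\kappa(o)$. So $A_{v,c}$ has rank at most one.

Let $\lambda_{[z]}$ be the sum of $\lambda(\alpha)$ over all $\alpha$ which extend $z$. Then $p_{[c,z,o]}=\lambda_{[z]}\kappa(o)$. The pair $(c,z)$ is an assignment to a chain, so $u=tp+k$ gives $u_{[c,z]}=t\lambda_{[z]}\sum_o\kappa(o)$. Hence $B_{v,c}$ has rank at most one as well. ∎

We next choose coordinates for the data. The *support* of $x\in X$ is $\operatorname{supp}x=\{v\mid x_v\ne0\}$, and we call $x$ *thin* if its support is a chain. We abbreviate the restriction of $x$ to $\{w\mid w\le v\}$ to $x_{\le v}$. For a thin $y\neq0$ whose support has largest element $v$, put $U_y=u_{[y_{\le v}]}$, and put $U_0=u_+$. The form $U_y$ is the sum of $u_y$ and of entries $u_x$ with strictly larger support, so these forms are linearly independent.

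We give $p_x$ the weight $|\operatorname{supp}x|$ and $U_y$ the weight $|\operatorname{supp}y|$. Let $z$ be an assignment to a path starting at a root, and let $y$ be its extension by zeros. Then
$$u_{[z]}=U_y+\text{a linear combination of forms }U_{y'}\text{ of higher weight.} \tag{2}$$
This is clear if $z$ is empty or its last state is non-zero. Otherwise $z=(z',0)$, and (2) follows by induction from $u_{[z]}=u_{[z']}-\sum_{i\ne0}u_{[z',i]}$.

Thus $N$ is the common kernel of the $U_y$. Since $\mathcal L$ is stable under translation by $N$, the ideal $I_{\mathcal L}$ is generated by its intersection with $\mathbb C[p,U]$.

Let $p\in\mathcal M$ be positive. By Lemma 2, each variable $v$ is independent of $\mathrm{ou}(v)$ given $\mathrm{an}(v)$. The chain rule then gives $p_x=p_+\prod_v\theta_{x_{\le v}}$, where $\theta_{x_{\le v}}$ is the conditional probability of $x_v$ given $x_{\mathrm{an}(v)}$. Conversely, every such product lies in $\mathcal M$, and positive tables are Zariski dense in $\mathcal M$.

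We treat the $\theta_{(z,i)}$ with $i\ne0$ as indeterminates and set $\theta_{(z,0)}=1-\sum_{i\neq0}\theta_{(z,i)}$. By Lemma 1, $I_{\mathcal L}\cap\mathbb C[p,U]$ is the kernel of
$$\varphi:\mathbb C[p,U]\to\mathbb C[s,t,\theta],\qquad p_x\mapsto s\prod_{v\in V}\theta_{x_{\le v}},\qquad U_y\mapsto t\prod_{w\le v}\theta_{y_{\le w}},$$
where $v$ is the largest element of $\operatorname{supp}y$, and $U_0\mapsto t$. Keeping only the term of lowest degree in $\theta$ gives the monomial map
$$\varphi_0:\quad p_x\mapsto s\prod_{v\in\operatorname{supp}x}\theta_{x_{\le v}},\qquad U_y\mapsto t\prod_{v\in\operatorname{supp}y}\theta_{y_{\le v}}.$$

### 3.2. Swaps and the kernel of $\varphi_0$

We record a monomial of bidegree $(a,b)$ as a *tableau* of type $(a,b)$. This consists of a multiset of $a$ elements of $X$, the *$p$-rows*, and a multiset of $b$ thin elements, the *$u$-rows*. Its *content* records, for every vertex $v$ and assignment $z$, the number of rows $x$ of either kind with $x_{\le v}=z$. The counts with $z_v=0$ are determined by the remaining counts and by $a+b$. So two monomials have the same image under $\varphi_0$ if and only if their tableaux have the same type and content.

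A *swap at $v$* takes two rows which agree on $\mathrm{an}(v)$ and exchanges their restrictions to $\mathrm{de}(v)$. We require that at least one of the two is a $p$-row and that all $u$-rows remain thin. Swaps preserve type and content. Between $p$-rows they are familiar moves for decomposable models (Dobra, 2003). The new difficulty is to keep the $u$-rows thin.

**Lemma 3.** *Any two tableaux $T,T'$ of the same type and content are connected by swaps.*

*Proof.* We use induction on $|V|$. There is nothing to prove if $V$ is empty.

Suppose first that the forest has a single root $r$. For each $i\in X_r$, take the rows of $T$ with $x_r=i$ and delete their $r$-entry. This gives a tableau $T_i$ for the forest $V\setminus\{r\}$. Since $r$ is comparable to every vertex, the deletion does not affect thinness, and every swap in $T_i$ is a swap in $T$. The tableaux $T_i$ and $T_i'$ have the same content and the same number of rows. Let $b_i$ and $b_i'$ be their numbers of $u$-rows. If $b_i=b_i'$ for all $i$, the induction hypothesis applies.

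Otherwise choose $i,j$ with $b_i<b_i'$ and $b_j>b_j'$. Relabel $b_i'-b_i$ of the $u$-rows of $T_i'$ as $p$-rows. The result has the type and content of $T_i$, so we can reach it from $T_i$ by swaps, and it contains a thin $p$-row. Now swap this row at $r$ with a $u$-row whose $r$-entry is $j$. This raises $b_i$ by one and lowers $b_j$ by one. Repeating the step reduces us to the previous case.

Suppose next that the forest is a disjoint union of non-empty forests $V_1$ and $V_2$. A row is thin if and only if one of its two parts is zero and the other is thin. Let $T_1,T_2$ be the restrictions of $T$ to $V_1,V_2$, and let $b_1,b_2$ count their non-zero $u$-rows. Then $b_1+b_2\le b$. Define $b_1',b_2'$ in the same way for $T'$. By symmetry between $T$ and $T'$, we may assume $b_1'\le b_1$.

Set aside the $b_2$ $u$-rows of $T$ whose second part is non-zero. Their first parts are zero. Since $b_1'+b_2\le b$, we can also set aside $b_2$ zero $u$-rows of $T_1'$. By induction, what remains of $T_1$ can be transformed by swaps into what remains of $T_1'$. We perform these swaps on $T$. The $u$-rows involved have second part zero, so they stay thin. We arrive at a tableau with restrictions $T_1'$ and $T_2$. Since $b_1'+b_2'\le b$, the same argument now changes $T_2$ into $T_2'$.

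The two restrictions determine the $u$-rows. They determine the $p$-rows up to the way in which first and second parts are paired. Any pairing can be reached by swaps at the roots of $V_1$. ∎

### 3.3. Generators of the likelihood ideal

We now lift the swaps from $\varphi_0$ to $\varphi$. This is the standard argument for Sagbi bases (Conca et al., 1996; Sturmfels, 1996, Chapter 11), which we include for completeness.

**Theorem 4.** *The likelihood ideal of a forest model is generated by the $2\times2$ minors of the matrices $A_{v,c}$ and $B_{v,c}$, where $v\in V$ and $c\in X_{\mathrm{an}(v)}$.*

*Proof.* Write $\operatorname{in}(f)$ for the part of lowest weight of $f\in\mathbb C[p,U]$. By Lemma 3, the toric ideal $\ker\varphi_0$ is generated by the quadratic binomials of the swaps. We claim that each non-zero binomial of this kind equals $\operatorname{in}(q)$ for one of the listed minors $q$.

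A swap of two $p$-rows is itself a minor of some $A_{v,c}$. Consider a swap at $v$ of a $p$-row $(c,\alpha,o)$ with a $u$-row $(c,\beta,o')$, where $\alpha\ne\beta$. Both $(c,\alpha,o')$ and $(c,\beta,o')$ are thin, and one of $\alpha,\beta$ is non-zero. This forces $o'=0$. Moreover, $\alpha$ and $\beta$ are extensions by zeros of assignments $z_\alpha$ and $z_\beta$ to paths starting at $v$. By (2), the minor
$$q=p_{[c,z_\alpha,o]}\,u_{[c,z_\beta]}-p_{[c,z_\beta,o]}\,u_{[c,z_\alpha]}$$
of $B_{v,c}$ satisfies
$$\operatorname{in}(q)=p_{(c,\alpha,o)}U_{(c,\beta,0)}-p_{(c,\beta,o)}U_{(c,\alpha,0)}.$$
This proves the claim.

Now let $f\in\ker\varphi$ be non-zero and bihomogeneous. The part of $\varphi(f)$ whose degree in $\theta$ equals the weight of $\operatorname{in}(f)$ is $\varphi_0(\operatorname{in}(f))$. Hence $\operatorname{in}(f)\in\ker\varphi_0$. We can therefore write $\operatorname{in}(f)=\sum_ih_i\operatorname{in}(q_i)$, where the $q_i$ are listed minors and every summand has the bidegree and weight of $\operatorname{in}(f)$.

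By Lemma 2, the difference $f-\sum_ih_iq_i$ lies in $\ker\varphi$. It has the same bidegree as $f$ and involves only higher weights. Each bidegree contains finitely many monomials, so repeating this step eventually gives zero. ∎

## 4. Equations of higher degree

We return to an arbitrary hierarchical model. Our lower bounds come from fixing the data and restricting the probabilities to a linear space.

### 4.1. Linear sections and circuits

**Lemma 5.** *Let $u$ be a table and let $\Lambda\subseteq\mathbb C^X$ be a linear subspace. Suppose that $\{p\in\Lambda\mid(p,u)\in\mathcal L\}$ is an irreducible hypersurface of degree $\delta$ in $\Lambda$. Then $\mu\ge\delta$. If moreover $\Lambda\subseteq\mathcal M$, then $\mu\ge\delta+1$.*

*Proof.* Choose bihomogeneous generators of $I_{\mathcal L}$ of degree at most $\mu$. One of them, say $f$, does not vanish identically on $\Lambda\times\{u\}$. Its restriction vanishes on the hypersurface, so $f$ has degree at least $\delta$ in $p$. A generator which does not involve the data vanishes on $\mathcal M$. So if $\Lambda\subseteq\mathcal M$, then $f$ also has positive degree in $u$. ∎

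Let $\mathcal F$ be a non-empty family of subsets of $K\subseteq V$. A non-zero table $g\in\mathbb Z^{X_K}$ with coprime entries is a *circuit* for $\mathcal F$ if it satisfies two conditions:

1. Its margins vanish on all members of $\mathcal F$.
2. Every table with this property whose non-zero cells are among those of $g$ is a multiple of $g$.

Let $Y$ be the set of non-zero cells, and write $g=g^+-g^-$ for the decomposition into positive and negative parts. The *degree* $\delta$ of $g$ is the sum of the entries of $g^+$, or equivalently of $g^-$.

For non-zero constants $\gamma_y$, the closure in $\mathbb C^Y$ of the set of points $P_y=\gamma_y\prod_{F\in\mathcal F}\phi_F(y_F)$ is a rescaled toric variety whose lattice of relations is $\mathbb Zg$. It is therefore the irreducible hypersurface of degree $\delta$ given by
$$\gamma^{g^-}P^{g^+}=\gamma^{g^+}P^{g^-}; \tag{3}$$
see Sturmfels (1996, Chapter 4).

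Our basic example is the $d\times d$ table $h$ with $h(i,i)=1$, $h(i,i+1)=-1$ and zeros elsewhere, where indices are read modulo $d$. Its non-zero cells form a single cycle in the bipartite graph of rows and columns. So it is a circuit of degree $d$ for the row and column margins. We write $Z$ for its set of non-zero cells.

### 4.2. Models which are not decomposable

Geiger et al. (2006) show that the ideal of a non-decomposable graphical model is not generated by quadrics. We need the following quantitative version for hierarchical models.

**Proposition 6.** *If the model is not decomposable, then $\mu\ge2d$.*

*Proof.* We find a circuit $g$ for $\Delta$ of degree at least $2d$ whose set $Y$ of non-zero cells is defined by conditions on the $x_F$ with $F\in\Delta$. This suffices. Indeed, let $\Lambda$ be the space of tables which vanish outside $Y$. Multiplying the factors in (1) by the indicators of these conditions shows that $\mathcal M$ contains the hypersurface (3) in $\Lambda$, with $\gamma=1$. The binomial $p^{g^+}-p^{g^-}$ vanishes on $\mathcal M$, so this hypersurface is all of $\mathcal M\cap\Lambda$. Lemma 5 then applies with $u=0$.

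If the model is not graphical, then $\Delta$ has a minimal non-face $W$ with $|W|\ge3$. Choose distinct $a,b\in W$. Define $Y$ by requiring $(x_a,x_b)\in Z$, $x_v\in\{0,1\}$ on $W\setminus\{a,b\}$, and $x_v=0$ outside $W$. A table on $Y$ lies in $N$ exactly when its margins vanish on all sets $W\setminus\{v\}$ with $v\in W$. These are the multiples of
$$h(x_a,x_b)\prod_{v\in W\setminus\{a,b\}}(-1)^{x_v},$$
which is a circuit of degree $2^{|W|-2}d$.

Otherwise the graph has a chordless cycle $v_1,\dots,v_k$ with $k\ge4$. Define $Y$ by requiring $(x_{v_1},x_{v_2})\in Z$, $x_{v_3}=\dots=x_{v_k}\in\{0,1\}$, and $x_v=0$ outside the cycle. The margins on the edges $v_kv_1$, $v_1v_2$ and $v_2v_3$ force a table on $Y$ which lies in $N$ to be a multiple of $(-1)^{x_{v_3}}h(x_{v_1},x_{v_2})$. This table does lie in $N$, because a clique meets the cycle in at most one edge. It is a circuit of degree $2d$. ∎

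### 4.3. Decomposable models

For decomposable models the ideal of $\mathcal M$ gives no obstruction, so we must choose the data carefully. We take a circuit itself as the data table. The binomial in the proof below is an equation of a Lawrence lifting (Sturmfels, 1996, Chapter 7).

**Proposition 7.** *Let $K$ be a clique of a graph $G$. Let $D_1,\dots,D_m$ be distinct connected components of $G-K$, where $m\ge1$, and let $F_j\subseteq K$ be the set of neighbours of $D_j$. Suppose that each $D_j$ contains a vertex $w_j$ adjacent to all of $F_j$. If $g\in\mathbb Z^{X_K}$ is a circuit of degree $\delta$ for $\{F_1,\dots,F_m\}$, then the graphical model of $G$ has $\mu\ge\delta+1$.*

*Proof.* For $y\in X_K$ and $\xi\in\{0,1\}^m$, let $\langle y,\xi\rangle\in X$ be the cell with $x_K=y$, $x_{w_j}=\xi_j$ and all other coordinates zero. Let $Y$ be the set of non-zero cells of $g$. We define a linear space $\Lambda$ with coordinates $(P_y)_{y\in Y}$ and a data table $u$ by
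$$p_{\langle y,\xi\rangle}=(-1)^{\xi_1+\dots+\xi_m}P_y,\qquad u_{\langle y,0\rangle}=g_y\qquad(y\in Y),$$
with all other entries zero. A table in $\Lambda$ is a product of a function of $x_K$ and of functions of single variables, so $\Lambda\subseteq\mathcal M$. By Lemma 5, it suffices to show that $\{p\in\Lambda\mid(p,u)\in\mathcal L\}$ is the hypersurface (3) with $\gamma=g$.

We first show that it contains this hypersurface. For functions $\phi_j:X_{F_j}\to\mathbb C$ and $\varepsilon\ne0$, put $\kappa_j(0,z)=\phi_j(z)/\varepsilon$ and $\kappa_j(1,z)=1-\phi_j(z)/\varepsilon$. Define a table by
$$p^\varepsilon_{\langle y,\xi\rangle}=g_y\prod_{j=1}^m\kappa_j(\xi_j,y_{F_j}),$$
with all other entries zero. It lies in $\mathcal M$ because $K$ and the sets $F_j\cup\{w_j\}$ are cliques.

We compare the margins of $p^\varepsilon$ and $u$. Both tables vanish unless all variables outside $K\cup\{w_1,\dots,w_m\}$ are in state zero, so only cliques inside this set matter. The $w_j$ are pairwise non-adjacent, so such a clique lies in $K$ or in some $F_j\cup\{w_j\}$. Both tables have margin $g$ on $K$. Both have margin zero on $F_j\cup\{w_j\}$, since the margin of $g$ on $F_j$ vanishes. Hence $u-p^\varepsilon\in N$, and Lemma 1 gives $(\varepsilon^mp^\varepsilon,u)\in\mathcal L$.

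As $\varepsilon\to0$, the table $\varepsilon^mp^\varepsilon$ tends to the point of $\Lambda$ with $P_y=g_y\prod_j\phi_j(y_{F_j})$. These points are dense in the hypersurface.

For the reverse inclusion, extend $P_y$ to a linear form on all tables by summing $p_x$ over the cells with $x_K=y$ and $x_v=0$ for all $v\in D_1\cup\dots\cup D_m$. Every clique lies in $K$ or in the union of one component of $G-K$ with its neighbours. For a table of the form (1), summing over each component separately therefore gives
$$P_y=\psi(y)\prod_{j=1}^m\nu_j(y_{F_j}),\qquad p_{[y]}=\psi(y)\prod_{j=1}^m\nu_j'(y_{F_j})$$
for suitable functions $\psi,\nu_j,\nu_j'$. The tables $g^+$ and $g^-$ have equal margins on each $F_j$, and data of the form $tp+k$ have margin $tp_{[y]}$ on $K$. It follows that
$$\prod_{y}P_y^{g_y^+}u_{[y]}^{g_y^-}-\prod_{y}P_y^{g_y^-}u_{[y]}^{g_y^+}\in I_{\mathcal L}.$$
Our data table has $u_{[y]}=g_y$. So this polynomial restricts to equation (3) with $\gamma=g$. ∎

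To apply this result, we need two components whose sets of neighbours are not nested.

**Lemma 8.** *Let $G$ be a chordal graph which is not a forest graph. Then there are a clique $K$ and components $D_1,D_2$ of $G-K$ as in Proposition 7 such that neither of $F_1,F_2$ contains the other.*

*Proof.* Forest graphs are closed under disjoint unions and under adding a *universal* vertex, that is, one adjacent to all others. If $G$ is disconnected, we apply induction to a component which is not a forest graph. If $G$ has a universal vertex, we delete it, apply induction, and add it to $K$. So assume that $G$ is connected and has no universal vertex.

A chordal graph has a junction tree: a tree on its maximal cliques in which the cliques containing any given vertex form a subtree (Blair and Peyton, 1993). Choose an edge $CC'$ of this tree such that $S=C\cap C'$ is as small as possible. Since $G$ is connected, $S$ is non-empty.

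The maximal cliques containing $S$ form a subtree. This is not the whole tree, since no vertex is universal. So there is an edge $KK'$ with $S\subseteq K$ and $S\not\subseteq K'$. The set $S'=K\cap K'$ does not contain $S$. As $|S'|\ge|S|$, it is not contained in $S$ either.

Name $C$ and $C'$ so that $K$ lies on the side of $C$ when the edge $CC'$ is deleted. Let $W$ be the union of the cliques on the side of $C'$, with $S$ removed. By the subtree property, $W$ is disjoint from $K$, and all neighbours of vertices of $W$ lie in $W\cup S$. Choose $w_1\in C'\setminus C$. Its component $D_1$ in $G-K$ lies in $W$, and $w_1$ is adjacent to all of $S$. Hence $F_1=S$. The same argument for the edge $KK'$ gives $D_2$ and $w_2$ with $F_2=S'$. ∎

## 5. Characterisation of quadratic likelihood ideals

### 5.1. The dichotomy

The preceding two sections cover all hierarchical models, for all numbers of states.

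**Theorem 9.** *The likelihood ideal of a hierarchical model is generated by quadrics if and only if the model is a forest model. Every other hierarchical model has $\mu\ge d+1$.*

*Proof.* Forest models are covered by Theorem 4, and non-decomposable models by Proposition 6. In the remaining case, take $K,F_1,F_2$ from Lemma 8 and choose $a\in F_1\setminus F_2$ and $b\in F_2\setminus F_1$. Place the table $h$ in the coordinates $a,b$, with all other coordinates of $K$ equal to zero. This is a circuit of degree $d$ for $\{F_1,F_2\}$. Proposition 7 gives $\mu\ge d+1\ge3$. ∎

### 5.2. Growth of the degrees

Let $G$ be the triangle on $1,2,3$ together with three further vertices $4,5,6$, whose neighbours are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ respectively. This graph is chordal. Its maximum likelihood estimator has the same short form for all numbers of states:
$$\hat p_x=\frac{u_{[x_{123}]}\,u_{[x_{124}]}\,u_{[x_{135}]}\,u_{[x_{236}]}}{u_+\,u_{[x_{12}]}\,u_{[x_{13}]}\,u_{[x_{23}]}}.$$
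However, Proposition 7 transfers to this model all circuits of the model of no three-way interaction. De Loera and Onn (2006) showed that Markov bases of the latter are arbitrarily complicated. We give a direct construction in the same spirit.

**Theorem 10.** *If $d_1,d_2,d_3\ge6m$ for an integer $m\ge1$, then the decomposable model of $G$ has $\mu>2^m$.*

*Proof.* Consider the $n=3m$ equations
$$a_k+b_k=0,\qquad a_k+c_k=0,\qquad a_{k+1}+b_k+c_k=0\qquad(0\le k<m)$$
in the $3m+2$ unknowns $a_0,\dots,a_m$, $b_0,\dots,b_{m-1}$, $c_0,\dots,c_{m-1}$ and $e$. Add the condition that all unknowns sum to zero. The solutions are then the multiples of
$$a_k=2^k,\qquad b_k=c_k=-2^k,\qquad e=-1. \tag{4}$$
Index the $n$ equations by $i\in\mathbb Z/n$, and let $\chi_{i\ell}\in\{0,1\}$ be the coefficient of the unknown $\ell$ in equation $i$.

Label $n$ states of variable $1$ by $\mathbb Z/n$, and $2n$ states of variable $2$ by $\mathbb Z/n\times\{0,1\}$. Label $3m+2$ states of variable $3$ by the unknowns. For each unknown $\ell$, let $h_\ell$ be the two-way table with entry $1$ in the cells $(i,(i,\chi_{i\ell}))$, entry $-1$ in the cells $(i+1,(i,\chi_{i\ell}))$, and zeros elsewhere. Its non-zero cells form a single cycle of length $2n$.

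Consider a three-way table whose layer $\ell$ vanishes outside this cycle for every $\ell$, and whose remaining layers vanish. Its margins on $\{1,3\}$ and $\{2,3\}$ vanish if and only if each layer $\ell$ is a multiple $\lambda_\ell h_\ell$. Its margin on $\{1,2\}$ then vanishes if and only if
$$\sum_{\ell:\,\chi_{i\ell}=1}\lambda_\ell=0\quad\text{and}\quad\sum_{\ell:\,\chi_{i\ell}=0}\lambda_\ell=0\qquad\text{for all }i.$$
This is equivalent to our linear system. So the values (4) define a circuit for $\{\{1,2\},\{1,3\},\{2,3\}\}$. It has an entry $2^m$, so its degree is at least $2^m$. Now apply Proposition 7 with $K=\{1,2,3\}$. ∎

Replacing each of the vertices $1,2,3$ by a clique of $k$ binary variables keeps the graph chordal and gives the same model with $d_1=d_2=d_3=2^k$. We obtain the following.

**Corollary 11.** *For every $k\ge3$ there is a decomposable model on $3k+3$ binary variables whose likelihood ideal has no generating set in degree at most $2^{\lfloor 2^k/6\rfloor}$.*

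## 6. Examples and connections to earlier work

We compare three models. A plus sign in an index denotes summation over that variable.

Complete independence is the forest model in which every vertex is a root. Here $B_v$ is the flattening of $p$ along $v$, with the margin of $u$ on $v$ appended as an extra column. Theorem 4 thus recovers the generating set of Barnhill et al. (2023, Theorem 3.2).

Next consider the path $1-2-3$. This is the forest model with root $2$ and children $1$ and $3$. For each state $j$ of the root, the two children contribute the matrices
$$\bigl(\,p_{ijk}\mid u_{ij+}\,\bigr)\ \text{ with rows }i,\qquad\bigl(\,p_{ijk}\mid u_{+jk}\,\bigr)\ \text{ with rows }k.$$
The root contributes a matrix with two columns. Its rows are $(p_{ij+},u_{ij+})$, $(p_{+jk},u_{+jk})$ and their sums $(p_{+j+},u_{+j+})$. For all numbers of states, the $2\times2$ minors of these matrices generate the likelihood ideal.

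Finally consider the path $1-2-3-4$ with binary variables, the smallest decomposable model which is not a forest model. Write $p_{ijkl}=q_{jk}\theta_{i|j}\eta_{l|k}$, where $\theta$ and $\eta$ are conditional probabilities. If $u\in tp+N$, then
$$u_{1j++}=\sum_kp_{1jk1}\,\frac{t}{\eta_{1|k}},\qquad u_{+00+}=p_{+001}\,\frac{t}{\eta_{1|0}}.$$
Solving the first two equations for $t/\eta_{1|0}$ by Cramer's rule and substituting into the last, we find that the cubic
$$u_{+00+}(p_{1001}p_{1111}-p_{1011}p_{1101})-p_{+001}(p_{1111}u_{10++}-p_{1011}u_{11++})$$
lies in $I_{\mathcal L}$. On the section used in Proposition 7, with $K=\{2,3\}$ and $g=h$, it restricts to $P_{00}P_{11}-P_{01}P_{10}$. By the proof of Lemma 5, every quadric in $I_{\mathcal L}$ vanishes identically on that section. So this cubic is a minimal generator.

## 7. Discussion

Among graphical models, chordality characterises both a quadratic model ideal and a rational estimator (Geiger et al., 2006). Theorem 9 shows that a quadratic likelihood ideal requires more, namely that the graph also has no induced path on four vertices. The proof of Proposition 7 explains the difference. The additional equations are detected at data tables whose margins on separators vanish, where the formula for the estimator is undefined.

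We have not listed generators for models other than forest models, and we do not claim that our lower bounds are sharp. Theorem 10 shows that any such list must contain polynomials of exponential degree, already for one graph on six vertices. Two questions remain.

**Question 12.** Does the likelihood ideal of every forest model have a quadratic Gröbner basis after a linear change of coordinates?

This holds for complete and joint independence by Barnhill et al. (2023). Lemma 3 connects tableaux by swaps but does not orient the swaps by a term order.

**Question 13.** For which chordal graphs is $\mu$ bounded by a polynomial in $\max_vd_v$?

Forest graphs have this property by Theorem 4, and the graph of Theorem 10 does not.
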